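# Calderón–Zygmund theory of nonlinear nonlocal kinetic equations with discontinuous coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove interior Calderón–Zygmund estimates for kinetic equations driven by a nonlocal operator of fractional $p$-Laplace type, for all $0<s<1$ and $1<p<\infty$. The kernel coefficient is measurable in time and in the jump, and has small mean oscillation in position and velocity. Solutions gain differentiability in velocity up to any order below $\min\{1,sp/(p-1)\}$, in any $L^q$ with $q\ge p$. They also gain the amount predicted by scaling in position and along the transport field. The proof compares a solution with its own Galilean translates. It needs neither a covering of level sets nor a regularity theory for the frozen equation.

## 1. Introduction

### 1.1. Overview

This paper concerns the Sobolev regularity of weak solutions to
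$$Yf-\operatorname{div}_s\big(A\,\Phi(d_sf)\big)=g-\operatorname{div}_sF\quad\text{in }Q_2,\qquad Y=\partial_t+v\cdot\nabla_x.\tag{1.1}$$
Here $n\ge1$, $s\in(0,1)$, $z=(t,x,v)\in\mathbb R^{1+2n}$ and $Q_r=(-r,r)\times B_r\times B_r$. For $h\in\mathbb R^n$ we write $z+h=(t,x,v+h)$ and
$$\delta_hf(z)=f(z+h)-f(z),\qquad d_sf(z,h)=\frac{\delta_hf(z)}{|h|^s},\qquad d\mu=\frac{dh}{|h|^n}.$$
The fractional divergence is defined by $\langle\operatorname{div}_sS,\varphi\rangle=-\iint S\,d_s\varphi\,d\mu\,dz$. For some $p\in(1,\infty)$ and $L\ge1$, the measurable coefficient $A=A(z,h)$ and the function $\Phi:\mathbb R\to\mathbb R$ satisfy
$$L^{-1}\le A\le L,\qquad|\Phi(a)|\le L|a|^{p-1},\qquad\frac{\Phi(a)-\Phi(b)}{a-b}\ge L^{-1}(|a|+|b|)^{p-2}\quad(a\ne b).\tag{1.2}$$
We assume that $F(z+h,-h)=-F(z,h)$ and that $F=0$ for $|h|\ge1$. A long-range part of $F$ can be included in $g$.

If $A$ is symmetric and $\Phi$ is odd, the diffusion in (1.1) is
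$$2\,\mathrm{p.v.}\int_{\mathbb R^n}\Phi\Big(\frac{f(z)-f(z+h)}{|h|^s}\Big)\frac{A(z,h)}{|h|^{n+s}}\,dh.$$
Thus (1.1) includes the fractional Kolmogorov equation, a standard model for the Boltzmann equation without cutoff, and the kinetic fractional $p$-Laplace equation. Solutions independent of $x$ solve nonlocal parabolic equations.

For parabolic equations with $p=2$, Byun, Kim and Kumar [BKK] showed that solutions gain differentiability even when $A$ is discontinuous. They suggested that degenerate and singular equations should also be within reach. We show that the phenomenon survives both $p$-growth and the absence of any diffusion in half of the space variables. Our aim is the local implication
$$|F|^{\frac1{p-1}}\in L^q\Big(\frac{dz\,dh}{|h|^{n+(\alpha-s)q}}\Big)\ \Longrightarrow\ d_sf\in L^q\Big(\frac{dz\,dh}{|h|^{n+(\alpha-s)q}}\Big)$$
in the range
$$p\le q<\infty,\qquad s<\alpha<\min\Big\{1,\frac{sp}{p-1}\Big\}.\tag{1.3}$$

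### 1.2. Some known results

For elliptic equations, a small gain of differentiability with measurable kernels was found by Kuusi, Mingione and Sire [KMS]. A large gain with VMO coefficients is due to Nowak [No] for $p=2$, to Diening and Nowak [DN] and Byun and Kim [BK] for $p\ge2$, and to Sen and Sk [SS] for $p<2$. The upper bound on $\alpha$ in (1.3) is the one in this elliptic theory.

For parabolic equations with $p=2$, the self-improving property is in [ABES]. The Calderón–Zygmund estimate of [BKK] requires
$$\alpha-s<\Big(1-\frac2q\Big)\min\Big\{s-\frac{2s}q,\,1-s\Big\}.$$
The local model for $p\neq2$ is the theorem of Acerbi and Mingione [AM].

For kinetic equations with local diffusion, $L^q$-estimates with VMO coefficients were proved by Dong and Yastrzhembskiy [DY]; see [KLN] for nonlinear equations with quadratic growth. For linear nonlocal diffusion, Hölder and Schauder estimates are due to Imbert and Silvestre [IS1, IS2]. The $L^q$-theory in [CZ, Ni1, AN] concerns kernels that are independent of $(x,v)$ or continuous. For $p$-growth, Dietert, Niebel and Zacher [DNZ] proved local boundedness and a transfer of regularity for local diffusion, and the nonlocal model is studied in [AP, Ni2].

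We know of no earlier Calderón–Zygmund estimate for nonlocal kinetic equations with VMO kernels, even in the linear case. For $p\ne2$ we know of none even with constant coefficients.

### 1.3. Main results

Put
$$\operatorname{Tail}(f)(t,x)=\Big(\int_{\mathbb R^n}\frac{|f(t,x,w)|^{p-1}}{(1+|w|)^{n+sp}}\,dw\Big)^{\frac1{p-1}}.$$
We measure the data by
$$\mathbf D_{\alpha,q}=\int_{Q_2}\Big(\operatorname{Tail}(f)^q+|g|^{\frac q{p-1}}+\int_{B_1}\frac{|F|^{\frac q{p-1}}}{|h|^{(\alpha-s)q}}\,d\mu\Big)dz.$$

**Definition.** A measurable function $f$ on $(-2,2)\times B_2\times\mathbb R^n$ is a *weak solution* if $f\in L^2(Q_2)\cap L^p((-2,2)\times B_2;W^{s,p}(B_2))$, $\mathbf D_{s,p}<\infty$, and (1.1) holds in the sense of distributions in $Q_2$.

The kinetic cylinder
$$Q_{\rho,\tau}(z_0)=\{|t-t_0|<\tau,\ |x-x_0-(t-t_0)v_0|<\rho\tau,\ |v-v_0|<\rho\}$$
is called *intrinsic* if $\tau=\lambda^{2-p}\rho^{sp}$ for some $\lambda>0$. For $p=2$ these are the usual cylinders, and for $p\ne2$ every cylinder is intrinsic.

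Let $R\in(0,1]$. We call $A$ *$(\delta,R)$-vanishing* if, for every intrinsic cylinder $Q=Q_{\rho,\tau}(z_0)\subset Q_2$ with $\rho,\tau\le R$, there is a measurable function $A_Q(t,h)$ such that
$$\frac1{|Q||B_\rho|}\int_Q\int_{B_\rho}|A(z,h)-A_Q(t,h)|\,dh\,dz\le\delta.$$
No regularity in $t$ or $h$ is required, and $A$ may be discontinuous in $x$ and $v$.

Finally, set
$$m_x=q\Big(1-\frac{\alpha(p-2)}{1+sp}\Big),\quad m_t=q\Big(1-\frac{\alpha(p-2)}{sp}\Big),\quad\alpha_x=\frac{\alpha q}{(1+sp)m_x},\quad\alpha_t=\frac{\alpha q}{sp\,m_t}.$$
Under (1.3) we have $m_x,m_t>1$ and $\alpha_x,\alpha_t\in(0,1)$. For $p=2$, $m_x=m_t=q$, $\alpha_x=\alpha/(1+2s)$ and $\alpha_t=\alpha/(2s)$.

**Theorem 1.1.** *Assume (1.2) and (1.3). There is $\delta=\delta(n,s,p,L,\alpha,q)>0$ with the following property. If $A$ is $(\delta,R)$-vanishing and $f\in L^q(Q_2)\cap L^{m_t}(Q_2)$ is a weak solution with $\mathbf D_{\alpha,q}<\infty$, then*
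$$\begin{aligned}&\iint\frac{|f(t,x,v+h)-f(z)|^q}{|h|^{n+\alpha q}}\,dh\,dz+\iint\frac{|f(t,x+X,v)-f(z)|^{m_x}}{|X|^{n+\alpha_xm_x}}\,dX\,dz\\&\quad+\iint\frac{|f(t+\theta,x+\theta v,v)-f(z)|^{m_t}}{|\theta|^{1+\alpha_tm_t}}\,d\theta\,dz\ \le\ c\int_{Q_2}\big(|f|^q+|f|^{m_t}\big)dz+c\,\mathbf D_{\alpha,q}.\end{aligned}\tag{1.4}$$
*The integrals on the left run over the pairs of points that both lie in $Q_1$, and $c=c(n,s,p,L,\alpha,q,R)$.*

Every bounded solution satisfies the integrability hypothesis on $f$. In an explicit range around $p=2$ the hypothesis can be dropped.

**Theorem 1.2.** *Assume (1.2), (1.3) and*
$$\frac{2n}{n+s}<p<2+\frac2n.$$
*There is $\delta=\delta(n,s,p,L,\alpha,q)>0$ such that, if $A$ is $(\delta,R)$-vanishing, every weak solution with $\mathbf D_{\alpha,q}<\infty$ belongs to $L^q(Q_{3/2})\cap L^{m_t}(Q_{3/2})$. Moreover, (1.4) holds with $Q_{3/2}$ in the first term on the right.*

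For merely measurable $A$ we obtain a small gain of differentiability; see Theorem A.1.

**Remark 1.** Take $p=2$ and solutions independent of $x$. The datum $(-\Delta)^{s/2}k$ of [BKK] corresponds to $F=\delta_hk$ for $|h|<1$, with the remainder placed in $g$. Theorem 1.2 then gives the whole range $0<\alpha-s<\min\{s,1-s\}$, with tails in $L^q$ rather than $L^\infty$ in time. Unlike [BKK], we do not try to lower the integrability exponent of $g$.

**Remark 2.** The exponents in (1.4) are dictated by scaling. Its three left-hand terms and the $F$-term have the same homogeneity under $f\mapsto\lambda^{-1}f(\tau t,\rho\tau x,\rho v)$ with $\tau=\lambda^{2-p}\rho^{sp}$.

The bound $sp/(p-1)$ cannot be raised. If $sp/(p-1)<b<\alpha<1$, then $\min\{|v|,3\}^b$ solves the model equation with $F=0$ and bounded $g$, and it is not in $W^{\alpha,q}$ for large $q$; compare [BLS]. We make no claim about the optimality of the range in Theorem 1.2.

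### 1.4. Working methods and novelties

The usual proof freezes the coefficient, invokes higher regularity for the frozen equation, and covers level sets by intrinsic cylinders. We instead compare $f$ with its Galilean translate $f(t,x+(t-t_0)V,v+V)$, which solves almost the same equation.

By a contraction inequality in the style of Kruzhkov, the total dissipation of the difference is bounded by its size at time $t_0$. At that time it is a pure velocity increment. Over $M$ intrinsic time units, the average dissipation is therefore of order $1/M$. Two translates with the same shift in position and different shifts in velocity then show that second velocity differences are much smaller than first ones. Marchaud's classical identity turns this into (1.4). The passage through second differences is familiar from Brasco and Lindgren [BL]. Here each level $\lambda$ uses its own time scale, and we integrate over the levels.

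The hypoelliptic input is a splitting lemma. It treats the exponents $q$ and $q/(p-1)$ simultaneously by linear singular integrals. It rests on the macroscopic equations for velocity moments, a standard device that also underlies the kinetic Poincaré inequality of [AAMN]. It is related to the transfer of regularity in [Bo, DNZ].

### 1.5. Plan of the paper

Section 2 fixes notation, and Section 3 proves the splitting lemma. Section 4 compares a solution with its translates. Section 5 estimates upper level sets of second differences, and Section 6 proves the main theorems. Appendix A contains the self-improving property.

## 2. Preliminaries and notation

Constants $c$ depend only on $n,s,p,L,\alpha,q$, and further dependence is indicated in parentheses. We use a running exponent $\gamma\in[p,q]$, and **no constant depends on $\gamma$**. We fix an outer radius $\bar r\in(1,2]$ and put $m(\beta,\gamma)=\gamma\big(1-\frac{\beta(p-2)}{sp}\big)$ and
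$$[f]_{\beta,\gamma;r}^\gamma=\iint_{z,z+h\in Q_r}\frac{|\delta_hf|^\gamma}{|h|^{\beta\gamma}}\,d\mu\,dz,\qquad\mathbf M_{\beta,\gamma}=\int_{Q_{\bar r}}\big(|f|^\gamma+|f|^{m(\beta,\gamma)}\big)dz+\mathbf D_{\beta,\gamma}.$$
If $\mathbf D_{\alpha,q}<\infty$ and $\beta<\alpha$, then $\mathbf D_{\beta,\gamma}$ is bounded uniformly in $\gamma\in[p,q]$. This follows from $a^\gamma\le1+a^q$ and $\int_{B_1}|h|^{(\alpha-\beta)p}d\mu<\infty$.

We let
$$1\le r_1<r_2\le\bar r,\qquad d=r_2-r_1,\qquad Q^i=Q_{r_1+id/8},\qquad0<\rho\le h_0\le\frac d{100n},$$
and abbreviate $\ell=|h|/\rho$.

**Norms at scale $\rho$.** Choose exponents with
$$\max\Big\{0,\frac{sp-1}{p-1}\Big\}<\alpha_-<\alpha<\alpha_+<\min\Big\{1,\frac{sp}{p-1}\Big\}.$$
The lower bound is smaller than $s$, so both $\alpha_-<s$ and $\alpha_->s$ are possible. We will use both. Set
$$\kappa(\ell)=\max\{\ell^{\alpha_-},\ell^{\alpha_+}\},\qquad\|U\|_\rho^\gamma=\iint\Big(\frac{|U(z,h)|}{\kappa(\ell)}\Big)^\gamma d\mu\,dz.$$
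For $\sigma\le1$ and $\beta\in[\alpha_-,\alpha_+]$,
$$\|U\|_{\sigma\rho}\le\sigma^{\alpha_-}\|U\|_\rho,\qquad\|U\|_\rho\le\rho^\beta\,\big\||h|^{-\beta}U\big\|_{L^\gamma(dz\,d\mu)}.\tag{2.1}$$
Let $\omega(\rho)=\min\{\rho^{-\beta},N\rho^{-\beta_0}\}$ with $N>0$ and $\alpha_-<\beta_0\le\beta<\alpha_+$. Then $\omega(\rho)\le\omega(|h|)\max\{\ell^{\beta_0},\ell^\beta\}$, so Fubini's theorem gives
$$\int_0^\infty\|U\|_\rho^\gamma\,\omega(\rho)^\gamma\frac{d\rho}\rho\le c\iint|U|^\gamma\omega(|h|)^\gamma\,d\mu\,dz.\tag{2.2}$$
Here $c$ depends on $\beta_0-\alpha_-$ and $\alpha_+-\beta$, but not on $N$.

Define
$$U_f=|\delta_hf|\mathbf 1_{\{z,z+h\in Q_{r_2}\}},\qquad U_F=|h|^s|F|^{\frac1{p-1}}\mathbf 1_{Q_2}(z),\qquad f_\rho=\min\big\{|f|,(\rho^{sp}|f|)^{\frac1{p-1}}\big\},$$
$$G=\|f\|_{L^\gamma(Q_{r_2})}+\big\|\operatorname{Tail}(f)+|g|^{\frac1{p-1}}\big\|_{L^\gamma(Q_2)}+\|U_F\|_{L^\gamma(dz\,d\mu)}.$$
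With $k=1+\frac{n+sp}{p-1}$, our two basic quantities are
$$E(\rho)=\|U_f\|_\rho,\qquad\Lambda(\rho)=\|U_F\|_\rho+h_0^{-k}\Big(\|f_\rho\|_{L^\gamma(Q_{r_2})}+\rho^{\frac{sp}{p-1}}G\Big).$$
The function $\Lambda$ is nondecreasing. Splitting at $\rho^{sp}=|f|^{p-2}$ shows that both $\sup_\rho(\rho^{-\beta}f_\rho)^\gamma$ and $\int_0^\infty(\rho^{-\beta}f_\rho)^\gamma\frac{d\rho}\rho$ are at most $c|f|^{m(\beta,\gamma)}$. Hence, for $\beta$ in a compact subset of $(\alpha_-,\alpha_+)$,
$$\sup_{\rho\le1}\big(\rho^{-\beta}\Lambda(\rho)\big)^\gamma+\int_0^1\big(\rho^{-\beta}\Lambda(\rho)\big)^\gamma\frac{d\rho}\rho\le c\,h_0^{-k\gamma}\mathbf M_{\beta,\gamma}.\tag{2.3}$$

**Truncating the kernel.** Let $S=A\Phi(d_sf)-F$ and $S_0=S\mathbf 1_{\{|h|<h_0\}}$. In $Q_{r_2}$,
$$Yf=\operatorname{div}_sS_0+g_0,\qquad g_0=g+\int_{|h|\ge h_0}\frac{S(z,h)-S(z-h,h)}{|h|^{n+s}}\,dh.\tag{2.4}$$
By (1.2) and the antisymmetry of $F$, $\|g_0\|_{L^{\gamma/(p-1)}(Q_{r_2})}\le ch_0^{-n-sp}G^{p-1}$. Therefore
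$$\rho^{sp}\|g_0\|_{L^{\gamma/(p-1)}(Q_{r_2})}\le c\Lambda(\rho)^{p-1}.\tag{2.5}$$
When $z,z+h\in Q_{r_2}$, we have $|S|\le c|h|^{-s(p-1)}(U_f+U_F)^{p-1}$. The function $\kappa(\ell)^{p-1}\min\{1,\ell\}\ell^{-sp}$ decays like a power as $\ell\to0$ and as $\ell\to\infty$. So Hölder's inequality in $d\mu$ gives
$$\int\|S_0(\cdot,h)\|_{L^{\gamma/(p-1)}(\{z,z+h\in Q_{r_2}\})}\frac{\min\{1,\ell\}}{|h|^s}\,d\mu\le c\rho^{-sp}\big(E(\rho)+\Lambda(\rho)\big)^{p-1}.\tag{2.6}$$

**Lemma 2.1 (chain rule).** *Let $O$ be the product of a bounded open set in $(t,x)$ and a ball in $v$. Suppose $Yw=\operatorname{div}_sS+g$ in $O$, where $w\in L^p(O)$, $g\in L^1(O)$, and $S=0$ for $|h|\ge h_0$. Suppose $d_sw\in L^p$ and $S\in L^{p'}$ on $\{z,z+h\in O,\ |h|<h_0\}$ with respect to $dz\,d\mu$. Let $\eta'$ be bounded and Lipschitz. Let $\zeta\in C_c^\infty(O)$ be supported at distance more than $h_0$ from the velocity boundary. Then*
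$$-\int\eta(w)Y\zeta\,dz+\iint S\,d_s\big(\zeta\eta'(w)\big)\,d\mu\,dz=\int g\,\zeta\,\eta'(w)\,dz.$$
*If $w\in L^2$ and $g\in L^{p'}$, this also holds for $\eta(w)=w^2/2$.*

*Proof.* Mollify in $(t,x)$ only, which commutes with $Y$ and $\operatorname{div}_s$. Then $Yw_\varepsilon\in L^p_{\rm loc}$ and $Y\eta(w_\varepsilon)=\eta'(w_\varepsilon)Yw_\varepsilon$. By density, $\zeta\eta'(w_\varepsilon)$ is an admissible test function for the mollified equation.

Since $|d_s\eta'(w_\varepsilon)|\le C|d_sw_\varepsilon|$ and $d_sw_\varepsilon\to d_sw$ in $L^p$, dominated convergence along a subsequence gives the identity. For the last assertion, take for $\eta'$ the truncation at height $j$ and let $j\to\infty$. ∎

We also use two standard facts.

- **Kolmogorov's inequality.** Suppose that $\{|u|>a\}$ has measure at most $(N/a)^\gamma$ for every $a>0$, and that $\mathcal U$ has measure at most $N_1^\gamma$. Then $\int_{\mathcal U}|u|^e\le\frac\gamma{\gamma-e}N^eN_1^{\gamma-e}$ for $0<e<\gamma$.
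- **Iteration lemma** [Gi, Lemma 6.1]. Let $\Psi\ge0$ be bounded on $[a,b]$. Suppose $\Psi(r_1)\le\vartheta\Psi(r_2)+N(r_2-r_1)^{-k}$ for all $a\le r_1<r_2\le b$, with $\vartheta<1$. Then $\Psi(a)\le c(\vartheta,k)N(b-a)^{-k}$.

## 3. Sobolev–Poincaré type inequalities

This section uses only (2.4)–(2.6). We assume $E(\rho)+\Lambda(\rho)<\infty$.

**Lemma 3.1 (splitting).** *In $Q^7$ we can write $f=f_1+f_2$ with*
$$\|f_1\|_{L^\gamma}+\rho\|\nabla_vf_2\|_{L^\gamma}+\big\|\rho^{sp}\big(|Yf_2|+\rho|\nabla_xf_2|\big)\big\|_{L^{\gamma/(p-1)}}^{\frac1{p-1}}\le c\big(E(\rho)+\Lambda(\rho)\big).$$
*Moreover, $\|f_1\|_{L^a(Q^7)}\le c(a)d^{-1}\|f\|_{L^a(Q_{r_2})}$ for $1<a<\infty$.*

*Proof.* Consider the cubes $K_j=v_j+(-\rho,\rho)^n$, $v_j\in\rho\mathbb Z^n$, that meet $B_{r_1+7d/8}$. Let $\varphi_j\in C_c^\infty(K_j)$ be a partition of unity on this ball with $|\nabla\varphi_j|\le c/\rho$. Let $\chi(t,x)$ be a cutoff between the projections of $Q^7$ and $Q_{r_2}$, with $|\nabla\chi|\le c/d$.

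Fix $j$ and set
$$\hat v=(v-v_j)/\rho,\qquad\hat v_0=1,\qquad\partial_0=\partial_t+v_j\cdot\nabla_x,\qquad\partial_i=\rho\,\partial_{x_i}\quad(1\le i\le n).$$
Then $Y=\sum_{i=0}^n\hat v_i\partial_i$. Choose $\psi_0,\dots,\psi_n\in C_c^\infty((-1,1)^n)$ such that $\int\hat v_i\psi_l\,d\hat v$ is the identity matrix. Define functions of $(t,x)\in\mathbb R^{1+n}$ by
$$u_j=\int\chi f\psi_0\,d\hat v,\qquad R_{il}=\int(\chi f-u_j)\hat v_i\psi_l\,d\hat v,$$
$$J_l=\int(fY\chi+\chi g_0)\psi_l\,d\hat v-\chi\rho^{-n}\iint S_0\,d_s\psi_l\,d\mu\,dv.$$
In the last term, $\psi_l$ is regarded as a function of $v$. Testing (2.4) with $\chi\psi_l$ gives $\partial_lu_j+\sum_i\partial_iR_{il}=J_l$. With $\Delta=\sum_l\partial_l^2$, it follows that
$$(1-\Delta)u_j=u_j-\sum_l\partial_lJ_l+\sum_{i,l}\partial_i\partial_lR_{il}.$$

Let $f'=f\mathbf 1_{\{|f|^{p-1}\le\rho^{sp}|f|\}}$ and $f''=f-f'$. Then $|f'|\le f_\rho$ and $\rho^{sp}|f''|\le f_\rho^{p-1}$. Put
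$$u'=\int\chi f'\psi_0\,d\hat v,\qquad J_l'=\int f'\,Y\chi\,\psi_l\,d\hat v,\qquad u''=u_j-u',\qquad J''_l=J_l-J'_l.$$
Then $u_j=a_j+b_j$, where
$$a_j=(1-\Delta)^{-1}\Big(u'-\sum\partial_lJ_l'+\sum\partial_i\partial_lR_{il}\Big),\qquad b_j=(1-\Delta)^{-1}\Big(u''-\sum\partial_lJ_l''\Big).$$
After a linear change of variables, $\Delta$ is the Laplacian of $\mathbb R^{1+n}$. Mikhlin's theorem therefore gives, uniformly in $j$ and $\rho$,
$$\|a_j\|_\gamma\le c\big(\|u'\|_\gamma+\|J'\|_\gamma+\|(R_{il})\|_\gamma\big),\qquad\sum_l\|\partial_lb_j\|_{\frac\gamma{p-1}}\le c\big(\|u''\|_{\frac\gamma{p-1}}+\|J''\|_{\frac\gamma{p-1}}\big).$$

Set $f_2=\sum_j\varphi_jb_j$. In $Q^7$,
$$f_1=\sum_j\varphi_j(f-u_j+a_j),\qquad\nabla_vf_2=-\sum_j\nabla\varphi_j\,(f-u_j+a_j),$$
$$|Yf_2|+\rho|\nabla_xf_2|\le c\sum_j\mathbf 1_{K_j}\sum_l|\partial_lb_j|.$$
By Jensen's inequality and the bounded overlap of the cubes,
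$$\sum_j\int_{\mathbb R^{1+n}\times K_j}|\chi f-u_j|^\gamma dz\le c\rho^{-n}\iint_{|h|\le2\sqrt n\rho}U_f^\gamma\,dh\,dz\le cE(\rho)^\gamma.$$
This also controls $R_{il}$. The terms containing $f'$, $f''$ and $g_0$ are controlled by $\Lambda(\rho)$, using (2.5). The last term of $J_l$ is at most $c\chi$ times the average over $K_j$ of
$$\int\big(|S_0(z,h)|+|S_0(z-h,h)|\big)\frac{\min\{1,\ell\}}{|h|^s}\,d\mu.$$
Minkowski's inequality and (2.6) control this function. Summing over $j$ proves the first assertion.

For the second, note that $u_j$, $u'$, $J'_l$ and $R_{il}$ are bounded by $c/d$ times the average of $|f|$ over $K_j$. Apply Mikhlin's theorem in $L^a$. ∎

For $\lambda>0$ and $y=(\theta,X,W)\in\mathbb R^{1+2n}$, define
$$\tau_\lambda=\lambda^{2-p}\rho^{sp},\qquad T_yz=\big(t+\theta\tau_\lambda,\ x+\theta\tau_\lambda v+\rho\tau_\lambda X,\ v+\rho W\big),\qquad\Delta_yf=f\circ T_y-f.$$
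Each $T_y$ preserves Lebesgue measure. For fixed $z$, the maps $y\mapsto T_yz$ and $y\mapsto T_y^{-1}z$ are injective with Jacobian $\tau_\lambda^{n+1}\rho^{2n}$.

**Lemma 3.2.** *Let $f=f_1+f_2$ be the splitting at any scale not exceeding $h_0$, and let $\mathcal G=|Yf_2|+\rho|\nabla_xf_2|$. If $|y|\max\{\rho,\tau_\lambda\}\le d/100$, then*
$$\int_{Q^6}\Big(\frac{8|\Delta_yf|}\lambda-1\Big)_+\le\int_{Q^7}\Big(\frac{40|f_1|}\lambda-1\Big)_++\Big(\frac{40|y|\rho|\nabla_vf_2|}\lambda-1\Big)_++\Big(\frac{40|y|\rho^{sp}\mathcal G}{\lambda^{p-1}}-1\Big)_+.$$

*Proof.* Write $\Delta_yf$ as a sum of five terms: $f_1\circ T_y$, $-f_1$, and the successive increments of $f_2$ along $Y$, in $x$ and in $v$. All three flows preserve measure, and the paths stay in $Q^7$. Apply the fundamental theorem of calculus and Jensen's inequality, and use $\tau_\lambda/\lambda=\rho^{sp}/\lambda^{p-1}$. ∎

## 4. Comparison estimates

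In Sections 4 and 5 we take $\alpha_->s$, assume that $A$ is $(\delta,R)$-vanishing, and set
$$h_0=\delta dR,\qquad\mathcal B=\mathcal B(\rho)=E(\rho)+\delta^{-1}\Lambda(\rho)<\infty.$$
Let $\mathcal A=\{\lambda>0:\tau_\lambda\le h_0\}$, and let $d\mathfrak m=\lambda^{\gamma-1}d\lambda\,dz$ on $\mathcal A\times Q_{r_2}$. For every function $u(z)$ and every $a>0$,
$$\mathfrak m(\{|u|>a\lambda\})\le a^{-\gamma}\|u\|_{L^\gamma}^\gamma.\tag{4.1}$$
This remains true if $u$ is translated by an amount depending on $\lambda$.

We fix $M\ge1$ and later a function $\eta$. The number $\delta$ is always small in terms of $M$, so that the translations below move points by less than $d/100$. We write $o(1)$ for a quantity that depends only on $n,s,p,L,\alpha,q,M,\eta,\delta$ and tends to zero with $\delta$.

**Lemma 4.1.** *For $\sigma\in(0,1]$,*
$$\int_{\mathcal A\times Q^6}\Big(\frac{8|\Delta_yf|}\lambda-1\Big)_+d\mathfrak m\le\begin{cases}c(M)\,\mathcal B^\gamma&\text{if }|y|\le4M,\\ c\,(\sigma^{\alpha_-}+\delta)^\gamma\,\mathcal B^\gamma&\text{if }|y|\le\sigma^{1+sp}.\end{cases}$$
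*The same bounds hold for $\mathfrak m(\{z\in Q^6:|\Delta_yf|>\lambda/4\})$.*

*Proof.* Use the splitting at scale $\sigma\rho$, with $\sigma=1$ in the first case. By (2.1),
$$E(\sigma\rho)+\Lambda(\sigma\rho)\le N:=(\sigma^{\alpha_-}+\delta)\mathcal B.$$
Thus $\|f_1\|_\gamma\le cN$, $\rho\|\nabla_vf_2\|_\gamma\le c\sigma^{-1}N$ and $\rho^{sp}\|\mathcal G\|_{\gamma/(p-1)}\le c\sigma^{-1-sp}N^{p-1}$. Integrate Lemma 3.2 in $\lambda$, using
$$\int_0^\infty\lambda^{\gamma-1}(a\lambda^{-e}-1)_+\,d\lambda\le c\,a^{\gamma/e}\qquad\text{for }e\in\{1,p-1\}.\qquad∎$$

For $0\le\xi\le M$ and $|V|\le2$, let
$$\tilde z=T_{(0,\xi V,V)}z=(t,\ x+\xi\tau_\lambda\rho V,\ v+\rho V).$$
A tilde over a function denotes evaluation at $\tilde z$. Put
$$w=w_{\xi,V}=\tilde f-f,\qquad\mathcal U=\{(\lambda,z)\in\mathcal A\times Q^4:|w|>\lambda\}.$$
Lemma 4.1 gives $\mathfrak m(\mathcal U)\le c(M)\mathcal B^\gamma$.

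Since $\alpha_->s$, we can fix $\vartheta\in(0,1)$ with $\alpha_-(p-1+\vartheta)>sp$. On $\{|h|<h_0\}$ define
$$d\nu=\pi(\ell)\,d\mu,\qquad\pi(\ell)=\ell^{-sp}\kappa(\ell)^{p-1}\min\{1,\kappa(\ell)\}^\vartheta.$$
Then $\pi(\ell)\le\min\{\ell,1/\ell\}^{c_1}$ for some $c_1>0$. In particular, $\nu$ has mass at most $c$.

The next lemma says that $\mathcal U$ cannot concentrate where $A$ oscillates.

**Lemma 4.2.** *Let $b(\lambda,z)=\int\big(|\tilde A-A|(z,h)+|\tilde A-A|(z-h,h)\big)d\nu(h)$. Then*
$$\int_{\mathcal U}b\,d\mathfrak m\le o(1)\,\mathcal B^\gamma.$$

*Proof.* Fix $\sigma\in(0,1)$ and let $y=(\theta,X,W)$ with $|y|\le\sigma^{1+sp}/3$. A direct computation gives
$$w(T_yz)-w(z)=\Delta_{y'}f(\tilde z)-\Delta_yf(z),\qquad y'=(\theta,X-\theta V,W),\quad|y'|\le3|y|.$$
Hence, at each point of $\mathcal U$, at least one of the following holds:
$$|w(T_yz)|>\lambda/2,\qquad|\Delta_yf(z)|>\lambda/4,\qquad|\Delta_{y'}f(\tilde z)|>\lambda/4.$$
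We use $b\le c$ and Lemma 4.1 for the last two, and then average over $y$. This gives
$$\int_{\mathcal U}b\,d\mathfrak m\le\int_{\mathcal A\times Q^5}\bar b\,\mathbf 1_{\{|w|>\lambda/2\}}\,d\mathfrak m+c(\sigma^{\alpha_-}+\delta)^\gamma\mathcal B^\gamma,$$
where $\bar b(\lambda,z')$ is the average of $b(\lambda,T_y^{-1}z')$ over $y$.

The jumps with $\ell\notin[\sigma,1/\sigma]$ contribute at most $c\sigma^{c_1}$ to $\bar b$. For the remaining jumps, $d\nu\le c(\sigma)\rho^{-n}dh$. Put $z=T_y^{-1}z'$. The four points $z,\tilde z,z-h,\tilde z-h$ have the same time coordinate. They all lie in the intrinsic cylinder $Q=Q_{C\rho,\,C^{sp}\tau_\lambda}(z')$ for some $C=C(M,\sigma)\ge1/\sigma$.

For small $\delta$, this cylinder lies in $Q_2$ and its two size parameters are at most $R$. Each of the four points depends injectively on $y$, with Jacobian $\tau_\lambda^{n+1}\rho^{2n}$. Adding and subtracting $A_Q(t,h)$ therefore gives
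$$\bar b\le c\sigma^{c_1}+c(M,\sigma)\delta.$$
Finally, $\mathfrak m(\{z\in Q^5:|w|>\lambda/2\})\le c(M)\mathcal B^\gamma$ by Lemma 4.1. Let $\delta\to0$ and then $\sigma\to0$. ∎

Let $\eta$ be even and convex, with $\eta=0$ on $[-1,1]$ and $\eta'$ bounded and Lipschitz. Take $\zeta\in C_c^\infty(Q^3)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q^2$ and $|\nabla\zeta|\le c/d$. Define
$$\mathcal N(\xi,V)=\int\zeta\,\eta(w/\lambda)\,d\mathfrak m,$$
$$\mathcal D(\xi,V)=\iint_{|h|<h_0}\zeta\,\frac{\tau_\lambda}\lambda\,\tilde A\,\big(\Phi(d_s\tilde f)-\Phi(d_sf)\big)\,d_s\eta'(w/\lambda)\,d\mu\,d\mathfrak m.$$
The integrand of $\mathcal D$ is nonnegative, because $\Phi$ and $\eta'$ are nondecreasing.

**Lemma 4.3 (comparison with Galilean translates).** *For $0\le\xi\le M$ and $|V|\le2$,*
$$\mathcal N(\xi,V)+\int_0^\xi\mathcal D(\xi',V)\,d\xi'\le\mathcal N(0,V)+o(1)\,\mathcal B^\gamma.$$

*Proof.* Fix $\lambda\in\mathcal A$. The change of variables $z\mapsto(t,x+(t-t_0)\rho V,v+\rho V)$ commutes with $Y$ and $\operatorname{div}_s$. We may therefore subtract (2.4) from its translate. Apply Lemma 2.1 to the difference, with test function $\zeta(z)\phi((t-t_0)/\tau_\lambda)$ for $\phi\in C_c^\infty(0,M)$, and integrate over $t_0$. In the sense of distributions in $\xi=(t-t_0)/\tau_\lambda$, we obtain
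$$\begin{aligned}\frac d{d\xi}\int\zeta\eta(w/\lambda)\,dz={}&\tau_\lambda\int\eta(w/\lambda)Y\zeta\,dz+\frac{\tau_\lambda}\lambda\int\zeta(\tilde g_0-g_0)\eta'(w/\lambda)\,dz\\&-\frac{\tau_\lambda}\lambda\iint(\tilde S_0-S_0)\,d_s\big(\zeta\eta'(w/\lambda)\big)\,d\mu\,dz.\end{aligned}$$
The integral on the left is continuous on $[0,M]$, since translations are continuous in $L^1$.

In the last term, use
$$\tilde S-S=\tilde A\big(\Phi(d_s\tilde f)-\Phi(d_sf)\big)+(\tilde A-A)\Phi(d_sf)-(\tilde F-F),$$
$$d_s(\zeta\eta')=\zeta\,d_s\eta'+\eta'(w(z+h)/\lambda)\,d_s\zeta.$$
After integration against $\lambda^{\gamma-1}d\lambda$, the product of the two leading terms is $\mathcal D$. It remains to bound the absolute values of all other terms by $o(1)\mathcal B^\gamma$, uniformly in $\xi$.

*The transport term.* We have $\tau_\lambda|Y\zeta|\le c\delta$ and $\eta(u)\le c(\eta)(|u|-1)_+$. Lemma 4.1 bounds this term by $c(M,\eta)\delta\mathcal B^\gamma$.

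*The source term.* Write $\tau_\lambda|g_0|/\lambda=(U_g/\lambda)^{p-1}$. By (2.5), $\|U_g\|_\gamma\le c\delta\mathcal B$. The integrand is supported in $\mathcal U$. By (4.1) and Kolmogorov's inequality, this term is at most $c(M,\eta)\delta^{p-1}\mathcal B^\gamma$.

*The remaining flux terms.* These are supported in
$$\mathcal U^*=\{(\lambda,z,h):z\in Q^4,\ (\lambda,z)\in\mathcal U\text{ or }(\lambda,z+h)\in\mathcal U\},$$
and $(\mathfrak m\times\nu)(\mathcal U^*)\le c(M)\mathcal B^\gamma$. Put
$$Z=1+\frac{U_f+\tilde U_f}{\lambda\kappa(\ell)},\qquad Z_F=\frac{U_F+\tilde U_F}{\lambda\kappa(\ell)}.$$
The definition of $\tau_\lambda$ gives
$$\frac{\tau_\lambda}{\lambda|h|^s}\big(|\Phi(d_sf)|+|\Phi(d_s\tilde f)|\big)\le c\,\frac{(\kappa Z)^{p-1}}{\ell^{sp}},\qquad\frac{\tau_\lambda}{\lambda|h|^s}\big(|F|+|\tilde F|\big)\le c\,\frac{(\kappa Z_F)^{p-1}}{\ell^{sp}}.$$
Moreover, since $|h|$ and $\rho$ are at most $\delta d$,
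$$|\delta_h\eta'(w/\lambda)|\le c(\eta)\min\{1,\kappa\}^\vartheta Z^\vartheta,\qquad|\delta_h\zeta|\le c\delta\min\{1,\ell\}\le c\delta\min\{1,\kappa\}^\vartheta.$$
The flux terms are therefore bounded by
$$c(\eta)\int_{\mathcal U^*}\Big(\big(|\tilde A-A|+\delta\big)Z^{p-1}+Z_F^{p-1}\Big)Z^\vartheta\,d\mathfrak m\,d\nu.\tag{4.2}$$

By (4.1) and $\pi\le1$, for every $a>0$,
$$(\mathfrak m\times\nu)(\mathcal U^*\cap\{Z-1>a\})\le c(\mathcal B/a)^\gamma,\qquad(\mathfrak m\times\nu)(\mathcal U^*\cap\{Z_F>a\})\le c(\delta\mathcal B/a)^\gamma.$$
Fix $e\in(p-1+\vartheta,p)$. Kolmogorov's inequality and Lemma 4.2 give
$$\int_{\mathcal U^*}Z^e\le c(M)\mathcal B^\gamma,\qquad\int_{\mathcal U^*}Z_F^e\le c(M)\delta^e\mathcal B^\gamma,\qquad\int_{\mathcal U^*}|\tilde A-A|\le o(1)\mathcal B^\gamma.$$
Since $|\tilde A-A|\le L$, Hölder's inequality shows that (4.2) is at most $o(1)\mathcal B^\gamma$. ∎

## 5. Upper level sets of second differences

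We first dispose of the levels outside $\mathcal A$. Suppose $\tau_\lambda>h_0$ and $|f(z)|>\lambda/2$. Then $\lambda<2|f(z)|$ and $h_0\lambda^{p-1}<2\rho^{sp}|f(z)|$, so $\lambda\le ch_0^{-1/(p-1)}f_\rho(z)$. Consequently,
$$\int_{\lambda\notin\mathcal A}\lambda^{\gamma-1}\big|\{z\in Q_{r_2}:|f|>\lambda/2\}\big|\,d\lambda\le c\Lambda(\rho)^\gamma\le c(\delta\mathcal B)^\gamma.\tag{5.1}$$

**Proposition 5.1.** *For every $\varepsilon\in(0,1)$ there is $\delta=\delta(n,s,p,L,\alpha,q,\varepsilon)>0$ such that, if $A$ is $(\delta,R)$-vanishing and $\rho\le h_0=\delta dR$, then*
$$\sup_{|h|\le\rho/2}\|\delta_h\delta_hf\|_{L^\gamma(Q_{r_1})}\le\varepsilon\,\mathcal B(\rho).$$

*Proof.* **Step 1. Two consequences of the comparison.** Let $K\ge8$. We have $w_{0,V}=\delta_{\rho V}f$, and Lemma 3.1 gives $\|\delta_{\rho V}f\|_{L^\gamma(Q^3)}\le c\mathcal B$. Crucially, this constant is independent of $K$ and $M$.

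First choose $\eta$ with $\eta''=\mathbf 1_{\{1<|u|<K\}}$. Then $\eta(u)\le K(|u|-1)_+$, so Lemma 4.3 gives
$$\int_0^M\mathcal D(\xi,V)\,d\xi\le\big(cK+o(1)\big)\mathcal B^\gamma.\tag{5.2}$$
From now on, $\mathcal D$ and $\eta$ refer to this choice.

Next apply Lemma 4.3 to $\eta_*(2u/K)$, where $\eta_*''=2\cdot\mathbf 1_{\{1<|u|<2\}}$. This function lies between $\mathbf 1_{\{|u|>K\}}$ and $2(2|u|/K-1)_+$. Hence, for $0\le\xi\le M$ and $|V|\le2$,
$$\mathfrak m\big(\{z\in Q^2:|w_{\xi,V}|>K\lambda\}\big)\le\big(cK^{-\gamma}+o(1)\big)\mathcal B^\gamma.\tag{5.3}$$

**Step 2. Cancelling the shift in position.** Let $|V|\le1$ and $|h|<\rho$. The functions $w_1=w_{\xi,V}$ and $w_2=w_{\xi/2,2V}$ involve the same shift in $x$. Therefore
$$\delta_h\delta_{\rho V}f(\tilde z)=\delta_hw_2(z)-\delta_hw_1(z),\qquad\tilde z=T_{(0,\xi V,V)}z.$$
Suppose that $\tilde z\in Q^1$ and that the left side exceeds $8\lambda$ in absolute value. Then $z,z+h\in Q^2$, and $|\delta_hw_i(z)|>4\lambda$ for some $i$. There are two possibilities.

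- One of $|w_i(z)|$, $|w_i(z+h)|$ and $|\delta_hf(z)|$ exceeds $K\lambda$.
- All three are at most $K\lambda$. Then $|\delta_h\eta'(w_i/\lambda)|\ge2$. Also, the absolute values of the increments of $f$ and of its translate $f+w_i$ have a sum in $[4\lambda,4K\lambda]$. By (1.2), the integrand of the corresponding $\mathcal D$ is at least $\ell^{-sp}/c(K)\ge1/c(K)$.

We estimate the first case by (5.3) and (4.1). In the second we use $d\mu\ge\rho^{-n}dh$ on $B_\rho$. This yields
$$\begin{aligned}&\frac1{|B_\rho|}\int_{B_\rho}\mathfrak m\big(\{z\in Q^1:|\delta_h\delta_{\rho V}f|>8\lambda\}\big)\,dh\\&\qquad\le c(K)\big(\mathcal D(\xi,V)+\mathcal D(\xi/2,2V)\big)+\big(cK^{-\gamma}+o(1)\big)\mathcal B^\gamma.\end{aligned}$$

**Step 3. Averaging over a long time.** The left side does not depend on $\xi$. Average over $\xi\in(0,M)$ and use (5.2). Then add the levels outside $\mathcal A$ by (5.1). We obtain
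$$\frac1{|B_\rho|}\int_{B_\rho}\|\delta_h\delta_{\rho V}f\|_{L^\gamma(Q^1)}^\gamma\,dh\le\Big(\frac{c(K)}M+cK^{-p}+o(1)\Big)\mathcal B^\gamma.$$
The factor on the right becomes arbitrarily small if we choose first $K$, then $M$, and finally $\delta$.

To conclude, let $|h|\le\rho/2$ and average the identity
$$\delta_h\delta_hf(z)=\delta_{h'}\delta_hf(z)+\delta_{h-h'}\delta_hf(z+h')$$
over $h'\in B_{\rho/2}$. ∎

## 6. $L^q$-estimates

Put $\beta_1=(s+\alpha)/2$. Let $\alpha_0\in(s,\beta_1)$ be the exponent given by Theorem A.1 for $\beta=\beta_1$. Take $\alpha_-=(s+\alpha_0)/2$.

**Lemma 6.1.** *There is $\delta=\delta(n,s,p,L,\alpha,q)>0$ with the following property. Let $A$ be $(\delta,R)$-vanishing, $\alpha_0\le\beta\le\alpha$ and $p\le\gamma\le q$. If $\mathbf M_{\beta,\gamma}<\infty$ and $[f]_{\alpha_0,\gamma;r}<\infty$ for all $r<\bar r$, then*
$$[f]_{\beta,\gamma;r}\le c\big((\bar r-r)R\big)^{-k}\,\mathbf M_{\beta,\gamma}^{1/\gamma}\qquad(1\le r<\bar r).$$

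*Proof.* Let $\omega(\rho)=\min\{\rho^{-\beta},N\rho^{-\alpha_0}\}$ and
$$\Psi(r)^\gamma=\iint_{z,z+h\in Q_r}|\delta_hf|^\gamma\omega(|h|)^\gamma\,d\mu\,dz.$$
By hypothesis, $\Psi$ is bounded on compact subintervals of $[1,\bar r)$.

Let $r_2<\bar r$. For $|h|\le h_0/2$ we use Marchaud's identity
$$\delta_hf=\tfrac12\delta_{2h}f-\tfrac12\delta_h\delta_hf,$$
the inequality $\omega(|h|)\le2^\beta\omega(2|h|)$, and Proposition 5.1 with $\rho=2|h|$. Larger increments are estimated by $\|f\|_{L^\gamma}$. By (2.2) and (2.3),
$$\begin{aligned}\Psi(r_1)&\le2^{\beta-1}\Psi(r_2)+c\varepsilon\Big(\int_0^{h_0}\mathcal B(\rho)^\gamma\omega(\rho)^\gamma\frac{d\rho}\rho\Big)^{1/\gamma}+ch_0^{-\beta}\|f\|_{L^\gamma(Q_{r_2})}\\&\le(2^{\alpha-1}+c\varepsilon)\Psi(r_2)+c\delta^{-1}(\delta dR)^{-k}\mathbf M_{\beta,\gamma}^{1/\gamma}.\end{aligned}$$
Since $\alpha<1$, we can fix $\varepsilon$ so that $2^{\alpha-1}+c\varepsilon<1$. This determines $\delta$. Apply the iteration lemma and let $N\to\infty$. ∎

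**Proof of Theorem 1.1.** We allow any $\bar r\in(1,2]$ and assume only $f\in L^q(Q_{\bar r})\cap L^{m_t}(Q_{\bar r})$. Then $\mathbf M_{\beta_1,\gamma}$ is bounded uniformly in $\gamma\in[p,q]$, because $m(\beta_1,\gamma)\le\max\{q,m_t\}$.

*Regularity in velocity.* Theorem A.1 and Lemma 6.1 give $[f]_{\beta_1,p;r}<\infty$ for all $r<\bar r$. Fix $a\in(\alpha_0/\beta_1,1)$ and define
$$\gamma_0=p,\qquad\frac1{\gamma_{i+1}}=\frac a{\gamma_i}+\frac{1-a}q.$$
Suppose $[f]_{\beta_1,\gamma_i;r}<\infty$. On the set $\{z,z+h\in Q_r\}$,
$$\|\delta_hf\|_{\gamma_{i+1}}\le\|\delta_hf\|_{\gamma_i}^a\big(2\|f\|_{L^q(Q_r)}\big)^{1-a}.$$
Since $a\beta_1>\alpha_0$ and $a\gamma_{i+1}\le\gamma_i$, Hölder's inequality in $d\mu$ gives $[f]_{\alpha_0,\gamma_{i+1};r}<\infty$.

By induction and Lemma 6.1, $[f]_{\beta_1,\gamma_i;r}$ is bounded uniformly in $i$. As $\gamma_i\to q$, Fatou's lemma gives $[f]_{\beta_1,q;r}<\infty$ for all $r<\bar r$. One more application of Lemma 6.1 yields
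$$[f]_{\alpha,q;r}^q\le c\big((\bar r-r)R\big)^{-kq}\,\mathbf M_{\alpha,q}\qquad(1\le r<\bar r).\tag{6.1}$$

*Regularity in position and along $Y$.* Take $\gamma=q$, $r_1=1$, $r_2=(1+\bar r)/2$ and $|y|=1$. Set
$$I_y(\rho)=\int_0^\infty\lambda^{q-1}\big|\{z\in Q_1:T_yz\in Q_1,\ |\Delta_yf|>\lambda\}\big|\,d\lambda.$$
For $\rho\le h_0$, Lemma 4.1 and (5.1) give $I_y(\rho)\le c\mathcal B(\rho)^q$. For every $\rho$ we also have $I_y(\rho)\le c\int_{Q_1}|f|^q$. By (2.2), (2.3) and (6.1),
$$\int_0^\infty\rho^{-\alpha q}I_y(\rho)\,\frac{d\rho}\rho\le c(R,\bar r)\,\mathbf M_{\alpha,q}.$$

For $y=(0,e,0)$ with $|e|=1$, fix $\lambda$ and substitute $|X|=\lambda^{2-p}\rho^{1+sp}$. This gives
$$\lambda^q\rho^{-\alpha q}=\lambda^{m_x}|X|^{-\alpha_xm_x}.$$
Integration over $e$ and the layer-cake formula yield the second term of (1.4).

For $y=(\pm1,0,0)$, substitute $|\theta|=\lambda^{2-p}\rho^{sp}$. Then $\lambda^q\rho^{-\alpha q}=\lambda^{m_t}|\theta|^{-\alpha_tm_t}$, which yields the third term. ∎

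**Proof of Theorem 1.2.** Put $j=(2-p)_+/(sp)$. For $s\le\beta\le\alpha$ and $p\le\gamma\le q$, let
$$a(\beta,\gamma)=\max\{\gamma,m(\beta,\gamma)\}=\gamma(1+\beta j)\ge\max\{p,2\}.$$
The hypothesis on $p$ says precisely that there is $c_0=c_0(n,s,p)>0$ with
$$b:=\frac{a+(2-p)(n+1)}{2n+sp(n+1)}\ge j+c_0\qquad\text{whenever }a\ge\max\{p,2\}.$$

*Claim.* Let $a=a(\beta,\gamma)$. If $f\in L^a(Q_{r_2})$ and $[f]_{\beta,\gamma;r_2}+\mathbf D_{\beta,\gamma}<\infty$, then $f\in L^{a+spc_0/2}(Q_{r_1})$.

To prove this, take $\bar r=r_2$, $\alpha_-<s$ and $h_0=d/(100n)$. Constants $C$ may depend on $f$ and $d$. By (2.1) and (2.3), $E(\rho)+\Lambda(\rho)\le C\rho^\beta$.

For large $\lambda$, set $\rho=C_0\lambda^{-b}$. Since $b>j$, both $\rho$ and $\tau_\lambda$ tend to zero as $\lambda\to\infty$. Moreover,
$$\tau_\lambda^{n+1}\rho^{2n}=C_0^{2n+sp(n+1)}\lambda^{-a}.$$
If $C_0$ is large, Hölder's inequality shows that the average of $|f(T_yz)|$ over $|y|\le1$ is at most $\lambda$ for all $z\in Q_{r_1}$. Where $|f(z)|>2\lambda$, the average of $|\Delta_yf(z)|$ is therefore at least $\lambda$.

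Apply Lemmas 3.1 and 3.2 at scale $\rho$, and use $(u-1)_+\le u^e$ for $e\ge1$. We obtain
$$\big|\{z\in Q_{r_1}:|f|>2\lambda\}\big|\le C(\rho^\beta/\lambda)^\gamma\le C\lambda^{-\gamma(1+\beta b)}\le C\lambda^{-a-spc_0}.$$
This proves the claim.

Divide the segment from $(s,p)$ to $(\alpha,q)$ into finitely many pieces, with endpoints $(\beta^{(i)},\gamma^{(i)})$, so that $a$ increases by at most $spc_0/2$ on each piece. Let $\delta$ be the smallest of the constants of Theorem 1.1 for the endpoints with $i\ge1$.

At $(s,p)$, the hypotheses of the claim hold by the definition of a weak solution. If they hold at the $i$-th endpoint, the claim gives the integrability required at the next one. Then (6.1) gives the required seminorm on a slightly smaller cylinder.

After finitely many steps, with radii decreasing from $2$ to $3/2$, we reach $f\in L^q(Q_{3/2})\cap L^{m_t}(Q_{3/2})$. The preceding proof with $\bar r=3/2$ gives the estimate. ∎

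## Appendix A. Self-improving property of nonlocal kinetic equations

Here $A$ is only measurable. We use the hole-filling method with the splitting of Lemma 3.1, and nothing from Sections 4–6.

**Theorem A.1.** *Assume (1.2) and let $s<\beta<\min\{1,sp/(p-1)\}$. There is $\alpha_0=\alpha_0(n,s,p,L,\beta)\in(s,\beta)$ such that every weak solution with $\mathbf M_{\beta,p}<\infty$ satisfies $[f]_{\alpha_0,p;r}<\infty$ for all $r<\bar r$.*

*Proof.* Take $\gamma=p$, $h_0=d/(100n)$ and $\alpha_-<s<\beta<\alpha_+$. Constants $c$ and $c_2>0$ depend only on $n,s,p,L,\beta$. The symbol $C_d$ denotes $Cd^{-k'}$, where $C$ and $k'$ may depend on the solution and the data, but not on $\rho$, $r_1$ or $r_2$. By (2.1) and (2.3),
$$E=E(\rho)\le C_d\rho^s,\qquad\Lambda=\Lambda(\rho)\le C_d\rho^\beta.$$

Let $f=f_1+f_2$ be the splitting at scale $\rho$. Let $\zeta\in C_c^\infty(Q^1)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $Q_{r_1}$ and $|\nabla\zeta|\le c/d$. Since $Yf_1=\operatorname{div}_sS_0+g_0-Yf_2$, Lemma 2.1 gives
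$$\iint S_0\,d_s(\zeta f_1)\,d\mu\,dz=\int\zeta f_1(g_0-Yf_2)\,dz+\frac12\int f_1^2\,Y\zeta\,dz.$$

By Lemma 3.1 and (2.5), the first term on the right is at most $c\rho^{-sp}(E+\Lambda)^p$. The second is at most $C_d\rho^{c_2}$. For $p\ge2$ this follows from $\|f_1\|_p\le C_d\rho^s$. For $p<2$ we interpolate that bound with the bound for $f_1$ in $L^{m(\beta,p)}$, noting that $m(\beta,p)>2$.

For $|h|<\rho$ we have
$$d_s(\zeta f_1)=\zeta\,d_sf-\zeta\,d_sf_2+f_1(z+h)\,d_s\zeta.$$
Lemma 3.1 therefore gives, for all $|h|<h_0$,
$$\big\|d_s(\zeta f_1)-\mathbf 1_{\{|h|<\rho\}}\zeta\,d_sf\big\|_{L^p(dz)}\le c\,\frac{\min\{1,\ell\}}{|h|^s}(E+\Lambda).$$
By (2.6), this remainder contributes at most $c\rho^{-sp}(E+\Lambda)^p$ to the left side. Finally, $S\,d_sf\ge c^{-1}|d_sf|^p-c|F|^{p'}$, and the integral of $|F|^{p'}$ over $Q_2\times B_\rho$ is at most $C_d\rho^{(\beta-s)p}$.

Introduce the finite measures
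$$de_r(h)=\Big(\int_{z,z+h\in Q_r}|d_sf|^p\,dz\Big)d\mu(h).$$
Then $\rho^{-sp}E^p=\int(\ell^s/\kappa(\ell))^p\,de_{r_2}$, and $\alpha_-<s<\alpha_+$. After decreasing $c_2$, we have proved
$$e_{r_1}(B_\rho)\le c\int\min\{\ell,1/\ell\}^{c_2}\,de_{r_2}+C_d\,\rho^{c_2}\tag{A.1}$$
for $\rho\le h_0$. Enlarging $C_d$ extends (A.1) to all $\rho\le1$.

Let $0<\varepsilon\le c_2/2$ and $\omega_N(h)=\max\{|h|,1/N\}^{-\varepsilon}$. Multiply (A.1) by $\varepsilon\rho^{-1-\varepsilon}$ and integrate over $(1/N,1)$. The left side becomes $\int(\omega_N-1)_+\,de_{r_1}$. On the right, $\rho^{-\varepsilon}\le\omega_N(h)\max\{1,\ell\}^\varepsilon$. Hence
$$\int\omega_N\,de_{r_1}\le c\varepsilon\int\omega_N\,de_{r_2}+C_d,$$
where $c$ is independent of $\varepsilon$ and $N$, and $C_d$ is independent of $N$.

These integrals are finite. Choose $\varepsilon<p(\beta-s)$ with $c\varepsilon\le1/2$, apply the iteration lemma, and let $N\to\infty$. The theorem follows with $\alpha_0=s+\varepsilon/p$. ∎
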